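\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bbm}
\usepackage[english]{babel}
\newtheorem{rem}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{\mathbb{E}}

\title{Optimal teleportation of one and many modes with identical particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how well modes of identical particles can be teleported when the particle number is conserved. For any pure resource state, any number of modes and either statistics, we give an exact formula for the fidelity optimized over all local operations and classical communication, and a protocol that attains it. For one mode holding up to $M$ Bosons, the least average error with $N$ shared Bosons is asymptotically $\pi^2M(M+1)/12N^2$, against $M/(3N+3)$ for the maximally entangled state. For $K$ Fermionic modes and a small error $\varepsilon$, about $K+\pi^2/(8\varepsilon\ln2)$ resource modes per party suffice, and this additive overhead is optimal for large $K$; Slater determinants need at least about $K/4\varepsilon$ modes. We also bound the error of every mixed resource by its quantum Fisher information. It follows that resources without particle-entanglement obey a shot-noise limit in teleportation, as they do in metrology.
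\end{abstract}

\section{Introduction}
\label{intro}

Entanglement allows two distant parties to transfer a quantum state by exchanging classical messages~\cite{Bennett}. When the carriers are identical particles, the subsystems that the parties can address are modes, and the state to be transferred generally involves different occupation numbers. For atoms and electrons, every operation must in addition conserve the number of particles. This restricts the usual Bell measurement and makes the conversion of entanglement into teleportation a non-trivial problem.

Benatti, Floreanini and Marzolino~\cite{BFM} took mode teleportation, together with phase estimation, as a test for the competing notions of identical particle entanglement. They used the protocol of Marzolino and Buchleitner~\cite{MB1,MB2}, which teleports one mode with at most $M$ Bosons by means of $N$ Bosons shared between two modes. Its average fidelity is $1-M/(3N+3)$ for the maximally entangled state, $1-\mathcal{O}(M^2/N)$ for the SU(2) coherent state and $2/(M+2)$ for Fock states. They concluded that the resource is mode-entanglement, and that particle-entanglement is not needed.

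Such a task cannot be carried out both perfectly and deterministically with finitely many particles~\cite{MB1,CGMP}; see~\cite{Colloquium} for a recent review. Quantitative results, however, concern particular schemes. Schuch, Verstraete and Cirac~\cite{SVC} studied flat and Gaussian resources and related the error to the variance of the local particle number. Debarba {\it et al.}~\cite{Debarba} treated one and two Fermionic modes. Errors of order $1/N^2$ were found for a photonic qubit~\cite{Franson}, and for the alignment of phase references, which can precede teleportation~\cite{CGMP}. Optimal Fermionic teleportation has been studied under the weaker parity superselection rule~\cite{Khan}. To our knowledge, the optimum under particle number conservation has not been determined, nor has the cost of teleporting many modes.

Here we solve both problems. The central result is formula~\eqref{main} for the optimal fidelity of an arbitrary pure resource. It reduces the search for the best resource to finding the largest singular value of an explicit matrix.

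For Bosons, the formula gives the optimal constant in front of $1/N^2$, and a closed expression for the best worst-case fidelity when $M$ divides $N+1$. For many Fermionic modes, it shows that the conservation law costs only a number of extra modes that does not grow with the size of the system.

We then return to the question of which entanglement is responsible for these performances. We characterize the $N$-Boson states, pure or mixed, that beat the classical fidelity. We also show that particle-entanglement, though unnecessary for teleportation as such, is required for the optimal scalings.

Section~\ref{setting} defines the allowed protocols and the fidelity. Section~\ref{optimal} contains the optimal protocol and its two applications, Section~\ref{discussion} the analysis of the resources, and Section~\ref{conclusions} our conclusions. The longer estimates are proved in the Appendices.

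\section{Mode teleportation}
\label{setting}

The sender holds two finite sets of modes: $Y$, which is to be teleported, and $L$. The receiver holds a finite set of modes $R$, and a copy of $Y$ for the output. The modes $Y$ may be entangled with further modes $X$, on which nobody acts. They contain at most $M$ particles, so that their Hilbert space is
\begin{equation}
\mathcal{H}=\bigoplus_{k=0}^M\mathcal{H}_k\ ,\qquad d_k=\dim\mathcal{H}_k\ ,
\end{equation}
where $k$ is the particle number. Likewise, $\mathcal{L}=\bigoplus_n\mathcal{L}_n$ and $\mathcal{R}=\bigoplus_n\mathcal{R}_n$ are the Fock spaces of $L$ and $R$.

The resource is a state $\rho$ of $L$ and $R$ that commutes with the total particle number. It is thus a mixture of vectors with a definite number $N$ of particles,
\begin{equation}
\label{resource}
|\Psi\rangle=\sum_{n}x_n\,|\psi_n\rangle\ ,\qquad x_n\geq0\ ,\quad \sum_nx_n^2=1\ .
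\end{equation}
Here $|\psi_n\rangle$ is a unit vector of $\mathcal{L}_{N-n}\otimes\mathcal{R}_n$, whose Schmidt rank is at most
\begin{equation}
r_n=\min\{\dim\mathcal{L}_{N-n},\dim\mathcal{R}_n\}\ .
\end{equation}
We regard $x=(x_n)$ as a sequence on $\mathbb{Z}$, which vanishes wherever $r_n=0$.

Each party may add local reservoirs with a definite particle number, apply number conserving unitaries and measurements, and discard modes. Any number of rounds of classical communication is allowed. As in~\cite{BFM,MB1}, the reservoirs are not counted as a resource. Every local Kraus operator then changes the local particle number by a definite amount. Conversely, a measurement whose Kraus operators have this property is realized with a reservoir that absorbs the difference~\cite{SVC,MB1}.

Let $\mu$ list all the outcomes, together with the final Fock states of the discarded modes. A protocol is then described by linear functionals $A_\mu$ on $\mathcal{H}\otimes\mathcal{L}$ and operators $B_\mu:\mathcal{R}\to\mathcal{H}$ such that
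\begin{equation}
\label{sub}
\sum_\mu A_\mu^\dag A_\mu\otimes B_\mu^\dag B_\mu\leq\mathbbm{1}\ .
\end{equation}
The inequality allows for outputs with more than $M$ particles. Because of the conservation law, each $A_\mu$ is supported on vectors with one total particle number, which we write as $N-\ell_\mu$. With the resource~\eqref{resource}, the input is acted upon by the Kraus operators
\begin{equation}
\label{kraus}
\Gamma_\mu|\phi\rangle=(A_\mu\otimes B_\mu)\,|\phi\rangle\otimes|\Psi\rangle\ .
\end{equation}

\begin{rem}
The same description holds for Fermions. Identify the Fock space with a tensor product by ordering the creation operators: first $X$, then the sender's modes, then the receiver's modes starting with the output. Reservoirs can be given an even particle number, by adding an idle particle, and then produce no signs. Number conserving operators are even, so they act on their own factor only. Finally, moving $k$ output particles next to $X$ gives the sign $(-1)^{ka}$, where $a$ is the total particle number of the sender. This number is fixed by $\mu$ and can be communicated. The sign is therefore a known phase shift of the output, which we absorb into $B_\mu$.
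\end{rem}

\subsection{Figures of merit}

Let $q=(q_k)$ be a probability distribution for the number of input particles. We take $X$ and $Y$ in a pure state whose restriction to $Y$ is $\tau=\bigoplus_kq_k\mathbbm{1}_k/d_k$. The overlap between this pure state and the teleported one is the entanglement fidelity~\cite{Schumacher},
\begin{equation}
\label{F}
F=\sum_\mu\big|\Tr(\tau\,\Gamma_\mu)\big|^2\ .
\end{equation}
It extends affinely to mixed resources. Its supremum over all protocols, $F^*(\rho)$, is therefore convex in $\rho$.

We denote by $\sigma^2$ the variance of $q$, by $u=k-j$ the difference of two independent draws from $q$, and by $\av$ the average over them. For $\sigma>0$,
\begin{equation}
\av\,u^2=2\sigma^2\ ,\qquad \kappa^2:=\frac{\av\,u^4}{\av\,u^2}\leq M^2\ .
\end{equation}
The uniform and the symmetric binomial distributions have fourth central moment at most $3\sigma^4$. For them $\av\,u^4\leq12\sigma^4$, that is $\kappa^2\leq6\sigma^2$.

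The setting of~\cite{BFM} is that of a single Bosonic mode, $d_k=1$, with input $\sum_kc_k|M-k\rangle_X|k\rangle_Y$ and $q_k=|c_k|^2$. The fidelity $f$ used there is the average of~\eqref{F} over all unit vectors $(c_k)$. The average of $q_kq_j$ is $(1+\delta_{kj})/[(M+1)(M+2)]$, whence
\begin{equation}
\label{f}
f=\sum_\mu\frac{|\Tr\Gamma_\mu|^2+\sum_k|\langle k|\Gamma_\mu|k\rangle|^2}{(M+1)(M+2)}\leq1-\frac{M+1}{M+2}\,(1-F)\ .
\end{equation}
On the right, $F$ refers to the uniform $q$, for which $\sigma^2=M(M+2)/12$. Equality holds when Fock states are transmitted without error, as in all the single-mode protocols built below.

We shall also need the known optimum for a $d$-level system in the absence of conservation laws. Let $p_1\geq p_2\geq\dots$ be the squared Schmidt coefficients of a unit vector $|\psi\rangle$, padded with zeros. Let $b\in\{0,\dots,d-1\}$ be the least integer such that $(d-b)\,p_{b+1}\leq\sum_{i>b}p_i$. The optimal fidelity for $\tau=\mathbbm{1}/d$ is then~\cite{HHH,VJN,Regula}
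\begin{equation}
\label{G}
G_d(\psi)=\frac1d\left(\sum_{i\leq b}\sqrt{p_i}+\sqrt{(d-b)\sum_{i>b}p_i}\,\right)^2\ .
\end{equation}
For Schmidt rank $r$ one has $G_d(\psi)\leq\min\{1,r/d\}$, with equality if the non-zero $p_i$ are all equal. Appendix~\ref{app-sector} proves these facts in the form used below.

\section{Optimal protocols}
\label{optimal}

A resource such as~\eqref{resource} carries entanglement within each vector $|\psi_n\rangle$, and coherence between different values of $n$. We first show how the two combine, and then optimize the resource for Bosons and for Fermions.

\subsection{The optimal fidelity}
\label{general}

{\it For every pure resource~\eqref{resource} and every $q$,
\begin{equation}
\label{main}
F^*(\Psi)=\sum_{\ell\in\mathbb{Z}}\left(\sum_{k=0}^Mq_k\,x_{k+\ell}\,\sqrt{G_{d_k}(\psi_{k+\ell})}\right)^2\ .
\end{equation}
The optimum is attained with a single message from sender to receiver, by a protocol that depends neither on $q$ nor on $x$.}

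We start with the upper bound. If $Y$ contains $k$ particles and $R$ contains $n$, the sender holds $k+N-n$ of them. Hence $A_\mu$ vanishes on this component unless $n=k+\ell_\mu$, and
\begin{equation}
\label{split}
\Tr(\tau\,\Gamma_\mu)=\sum_kq_k\,x_{k+\ell_\mu}\,t^k_\mu\ ,\qquad
t^k_\mu=\frac1{d_k}\sum_{i=1}^{d_k}\langle k,i|(A_\mu\otimes B_\mu)\,|k,i\rangle\otimes|\psi_{k+\ell_\mu}\rangle\ ,
\end{equation}
where $\{|k,i\rangle\}_i$ is an orthonormal basis of $\mathcal{H}_k$.

Fix $k$ and $\ell$ and keep the outcomes with $\ell_\mu=\ell$. Restrict $A_\mu$ to $\mathcal{H}_k\otimes\mathcal{L}_{N-k-\ell}$, and compress $B_\mu$ to a map from $\mathcal{R}_{k+\ell}$ to $\mathcal{H}_k$. The resulting family still obeys~\eqref{sub}, so Appendix~\ref{app-sector} gives
\begin{equation}
\label{sector}
\sum_{\mu:\,\ell_\mu=\ell}|t^k_\mu|^2\leq G_{d_k}(\psi_{k+\ell})\ .
\end{equation}
For each $\ell$, apply the triangle inequality to the vectors with components $t^k_\mu$, indexed by $\mu$. This bounds the contribution of these outcomes to~\eqref{F} by the $\ell$-th term of~\eqref{main}.

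To reach the bound, these vectors must be parallel. In other words, the parties must run the best protocol of each sector without the outcomes revealing $k$. Working sector by sector is the idea behind the state conversion criterion of~\cite{SVC}, and the Fourier phases below are those of~\cite{MB1,BFM}.

Fix $\ell$, and let $k$ and $j$ range over the values in $\{0,\dots,M\}$ with $r_{k+\ell}>0$, respectively $r_{j+\ell}>0$. By Appendix~\ref{app-sector}, for each $k$ there are finitely many functionals $A^k_\nu$ on $\mathcal{H}_k\otimes\mathcal{L}_{N-k-\ell}$ and contractions $B^k_\nu:\mathcal{R}_{k+\ell}\to\mathcal{H}_k$ with $\sum_\nu A^{k\dag}_\nu A^k_\nu\leq\mathbbm{1}$, whose amplitudes~\eqref{split} are
\begin{equation}
t^k_\nu=\gamma^k_\nu\,\sqrt{G_{d_k}(\psi_{k+\ell})}\ ,\qquad\gamma^k_\nu\geq0\ ,\quad\sum_\nu(\gamma^k_\nu)^2=1\ .
\end{equation}
The outcomes of the full protocol are $\mu=(\ell,\lambda,\boldsymbol{\nu})$, where $\lambda\in\{0,\dots,M\}$ and $\boldsymbol{\nu}=(\nu_k)_k$ contains one label for each sector. The two steps are the following:
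\begin{enumerate}
\item
the sender performs the measurement given by
\begin{equation}
A_\mu=\frac{1}{\sqrt{M+1}}\sum_ke^{2\pi i\frac{\lambda k}{M+1}}\Big(\prod_{j\neq k}\gamma^j_{\nu_j}\Big)\,A^k_{\nu_k}\ ,
\end{equation}
and communicates $\mu$;
\item
the receiver applies
\begin{equation}
B_\mu=\sum_ke^{-2\pi i\frac{\lambda k}{M+1}}\,B^k_{\nu_k}\ .
\end{equation}
\end{enumerate}

Both steps are allowed. Indeed, $A_\mu$ is supported on vectors with $N-\ell$ particles. In $\sum_{\lambda,\boldsymbol{\nu}}A_\mu^\dag A_\mu$, the sum over $\lambda$ removes the terms connecting different $k$, and each sum over $\nu_j$ with $j\neq k$ gives one. What remains is $\bigoplus_k\sum_\nu A^{k\dag}_\nu A^k_\nu\leq\mathbbm{1}$, and different $\ell$ have orthogonal supports. The operator $B_\mu$ changes the particle number by $-\ell$. It is a contraction, since its summands have orthogonal supports and orthogonal ranges. Both operations can thus be completed to trace preserving ones by Kraus operators of the allowed type, which can only add non-negative terms to~\eqref{F}.

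In the amplitude~\eqref{split} the phases cancel, and the dependence on the outcome factorizes:
\begin{equation}
\Tr(\tau\,\Gamma_\mu)=\frac{\prod_j\gamma^j_{\nu_j}}{\sqrt{M+1}}\,\sum_kq_k\,x_{k+\ell}\sqrt{G_{d_k}(\psi_{k+\ell})}\ .
\end{equation}
Squaring and summing over $\lambda$, $\boldsymbol{\nu}$ and $\ell$ completes the proof of~\eqref{main}.

The best resource follows at once. By convexity it can be taken pure, and maximally entangled vectors $|\psi_n\rangle$ maximize all the $G_{d_k}$ together. Therefore {\it the largest fidelity over all protocols and all $N$-particle states of $L$ and $R$ is
\begin{equation}
\label{T}
F_N=\|T\|^2\ ,\qquad T_{\ell n}=q_{n-\ell}\,\sqrt{\min\Big\{1,\frac{r_n}{d_{n-\ell}}\Big\}}\ ,
\end{equation}
with $T_{\ell n}=0$ unless $0\leq n-\ell\leq M$.} Since $T$ has non-negative entries, its operator norm is attained on a non-negative unit vector, which is the optimal $x$.

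For the applications, let $(Sx)_n=x_{n+1}$ and define
\begin{equation}
\label{E}
\mathcal{E}(x)=\frac12\,\av\,\|x-S^ux\|^2=\|x\|^2-\sum_\ell\Big(\sum_kq_kx_{k+\ell}\Big)^2\ .
\end{equation}
Since $G_d\leq1$, formula~\eqref{main} gives
\begin{equation}
\label{kinetic}
1-F^*(\Psi)\geq\mathcal{E}(x)\ ,
\end{equation}
with equality if $G_{d_k}(\psi_n)=1$ for all $k$ and all $n$ in the support of $x$.

In Appendix~\ref{app-form} we show that every real sequence $y$ supported on $\Lambda$ consecutive integers satisfies
\begin{equation}
\label{lower}
\mathcal{E}(y)\geq\frac{\pi^2\sigma^2}{\Lambda^2}\Big(1-\frac{5\kappa}{\Lambda}\Big)\|y\|^2\ .
\end{equation}
The sine profile known from phase estimation~\cite{Buzek} nearly saturates this bound:
\begin{equation}
\label{sine}
y^{\Lambda}_n=\sqrt{\frac{2}{\Lambda+1}}\,\sin\frac{\pi(n+1)}{\Lambda+1}\quad(0\leq n<\Lambda)\ ,\qquad\mathcal{E}(y^\Lambda)\leq\frac{\pi^2\sigma^2}{(\Lambda+1)^2}\ .
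\end{equation}

\subsection{Bosonic modes}

For one input mode, $d_k=1$ and $G_1=1$, so that $1-F^*(\Psi)=\mathcal{E}(x)$ for every pure resource. Entanglement within the sectors is then irrelevant, and two resource modes are as good as any larger number. Equation~\eqref{f} becomes
\begin{equation}
f^*(\Psi)=\frac{2}{M+2}+\sum_{n\neq n'}\frac{\max\{0,M+1-|n-n'|\}}{(M+1)(M+2)}\,x_nx_{n'}\ .
\end{equation}
This is the fidelity of the protocol of~\cite{MB1,BFM} for non-negative amplitudes, and shows that no other protocol does better on such a state. The maximally entangled state, however, is far from being the best one.

Indeed, let $d=\max_kd_k$ and $N\geq2d-2$. {\it If $d=1$, or if $L$ and $R$ contain at least two Bosonic modes each, then}
\begin{equation}
\label{heis}
\frac{\pi^2\sigma^2}{(N+1)^2}\Big(1-\frac{5M}{N+1}\Big)\leq1-F_N\leq\frac{\pi^2\sigma^2}{(N-2d+4)^2}\ .
\end{equation}
The left inequality is~\eqref{kinetic} combined with~\eqref{lower} for $\Lambda=N+1$. For the right one, note that two modes per party give $r_n\geq\min\{n,N-n\}+1$. Under either assumption, $r_n\geq d$ for $d-1\leq n\leq N-d+1$. We place the profile~\eqref{sine} on these $N-2d+3$ sectors, with maximally entangled $|\psi_n\rangle$, and~\eqref{kinetic} is an equality.

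In particular, the least average error for one mode is
\begin{equation}
\label{fopt}
1-f_N=\frac{\pi^2M(M+1)}{12\,N^2}\,\Big(1+\mathcal{O}\Big(\frac MN\Big)\Big)\ .
\end{equation}
For $N\gg M$, this is smaller than $M/(3N+3)$ by the factor $4N/[\pi^2(M+1)]$.

One may also ask for a guarantee on every input, rather than on average. {\it If $M$ divides $N+1$, the best worst-case fidelity for one mode, over all protocols and all $N$-Boson resources, is exactly}
\begin{equation}
\label{worst}
\max\,\min_q\,F=\cos^2\frac{\pi M}{2(N+M+1)}\ .
\end{equation}
To see this, set $J=(N+1)/M$ and $\theta=\pi/(2J+2)$. For $q_0=q_M=1/2$, every pure resource has $\mathcal{E}(x)=\|x-S^Mx\|^2/4\geq\sin^2\theta$, by~\eqref{chain} below; convexity extends the bound to mixed resources.

Conversely, take the staircase $x_n=y^J_{\lfloor n/M\rfloor}/\sqrt M$. For $|u|\leq M$, each step is crossed by $|u|$ pairs $(n,n+u)$, so that
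\begin{equation}
\|x-S^ux\|^2=\frac{|u|}{M}\,\|y^J-Sy^J\|^2=\frac{4|u|}{M}\sin^2\theta\ .
\end{equation}
Moreover, $\av|u|=2\sum_{i=1}^M\Pr(k<i)\Pr(k\geq i)\leq M/2$. Hence $\mathcal{E}(x)\leq\sin^2\theta$ for every $q$. As the optimal protocol does not depend on $q$, this proves~\eqref{worst}. The worst-case error of the maximally entangled two-mode state is instead $M/(2N+2)$.

\subsection{Many Fermionic modes}
\label{many}

Let now $Y$ consist of $K$ Fermionic modes, maximally entangled with $X$:
\begin{equation}
d_k=\binom Kk\ ,\qquad q_k=2^{-K}d_k\ ,\qquad\sigma^2=\frac K4\ .
\end{equation}
Let $L$ and $R$ contain $m=K+s$ modes each. We denote by $\varepsilon(K,m)$ the least value of $1-F$ over all protocols and all resources, with any particle number. The same quantity describes hard-core Bosons. Without the conservation law, $s=0$ would suffice for perfect teleportation.

Two requirements now compete. By~\eqref{kinetic} and~\eqref{lower}, the profile $x$ should extend over many more than $\sqrt K$ sectors. On the other hand, sectors far from half filling are too small to hold the input. The balance is expressed through the binary entropy $h$, by means of
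\begin{equation}
\label{g}
g(w)=1-h\Big(\frac{1-w}2\Big)=\frac1{\ln2}\sum_{i\geq1}\frac{w^{2i}}{2i(2i-1)}\ ,\qquad W=m\,g^{-1}\Big(\frac sm\Big)\ .
\end{equation}
The function $g$ is a convex increasing bijection of $[0,1]$, and $W$ is approximately the number of sectors that are large enough.

{\it As $s\to\infty$, uniformly in $K\geq1$,}
\begin{equation}
\label{law}
\varepsilon(K,K+s)=\big(1+o(1)\big)\,\frac{\pi^2K}{4\,W^2}\ .
\end{equation}
The proof is in Appendix~\ref{app-many}. The optimum is approached by $N=m$ particles, with a sine profile over the large sectors and maximal entanglement within each of them.

In the same Appendix we check that $W^2\geq2sK\ln2$, with asymptotic equality for $s/K\to0$. Since $\varepsilon(K,m)$ does not increase with $m$, we obtain the cost of a prescribed error. {\it As $\varepsilon\to0$, an error $\varepsilon$ is achieved for every $K$ with
\begin{equation}
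\label{overhead}
m=K+\big(1+o(1)\big)\,\frac{\pi^2}{8\,\varepsilon\ln2}
\end{equation}
modes per party, and this number is necessary if $K\varepsilon\to\infty$.}

If instead the rate $K/m=\varrho\in(0,1)$ is fixed, \eqref{law} gives an error asymptotic to $\pi^2\varrho^2/\big(4K[g^{-1}(1-\varrho)]^2\big)$. Every rate below one is therefore achievable, although the error decays only as $1/K$.

\begin{rem}
\label{numbers}
The construction also gives finite-size bounds. For $K=1000$ and $m=1160$, the series~\eqref{g} yields $m\,g(496/m)<159$. By~\eqref{binom} below, the $497$ sectors with $|2n-m|\leq496$ then have dimension above $2^K/\sqrt K\geq\max_kd_k$. Thus~\eqref{sine} gives $\varepsilon\leq250\,\pi^2/498^2<0.01$.
\end{rem}

\section{Discussion}
\label{discussion}

Comparisons between resources that rely on one protocol leave open whether a better protocol would change the verdict. The results above remove this ambiguity. We use them to examine mode-entanglement and particle-entanglement in turn, allowing for mixed states.

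\subsection{Useful mode-entanglement}

Consider one input mode and a two-mode $N$-Boson state, with matrix elements $\rho_{nn'}$ in the basis $|\psi_n\rangle=|N-n\rangle_L|n\rangle_R$, set to zero outside $0\leq n,n'\leq N$. Then
\begin{equation}
\label{mixed}
F^*(\rho)=\sum_\ell\ \max_{C\geq0,\ C_{kk}=1}\ \sum_{k,j=0}^Mq_kq_j\,C_{kj}\,\rho_{k+\ell,j+\ell}\ .
\end{equation}
Indeed, \eqref{split} holds for complex $x_n$ as well. Averaging over a decomposition of $\rho$ shows that the fidelity of any protocol has the above form, with $C_{kj}=\sum_{\mu:\,\ell_\mu=\ell}t^k_\mu\,\overline{t^j_\mu}$. This matrix is positive, its diagonal is at most one by~\eqref{sector}, and raising the diagonal to one cannot lower the sum.

Conversely, the protocol of Section~\ref{general} gives $C_{kj}=1$ for all entries that matter. Knowing $\ell$, the receiver can then multiply the output density matrix entrywise by any admissible $C$. This map is a channel with diagonal Kraus operators, hence it conserves the particle number.

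Let $P_n$ project onto the states with $n$ particles in $R$. {\it An $N$-Boson state $\rho$, on any number of modes, can give $f>2/(M+2)$ if and only if}
\begin{equation}
\label{useful}
P_n\,\rho\,P_{n'}\neq0\qquad\text{for some }n,n'\text{ with }0<|n-n'|\leq M\ .
\end{equation}
If~\eqref{useful} fails, the cross terms between different $k$ in the square of~\eqref{split} average to zero. Each diagonal term sums to $q_k^2$ times the probability that $|k\rangle$ is transmitted correctly. Thus $F\leq1/(M+1)$ for uniform $q$, and~\eqref{f} gives $f\leq2/(M+2)$.

If~\eqref{useful} holds, $\rho$ has a non-zero matrix element between two product vectors in the sectors $n$ and $n'$. Choose orthonormal bases of all local sectors, such that the factors of these two vectors carry the label $1$. Each party measures and announces the label, without measuring the particle number. Every pair of outcomes leaves a state supported on at most one product vector per sector, to which~\eqref{mixed} applies. The choice $C=\mathbbm{1}$ always yields $F=1/(M+1)$. For the outcomes $(1,1)$, adding to $C$ one pair of off-diagonal entries with suitable phase yields strictly more.

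Mode-entanglement is therefore necessary but not sufficient for this task. States with sharp local particle numbers are useless however entangled they are, and so are NOON states with $N>M$, whatever the protocol.

\subsection{Fisher information and particle-entanglement}

Let $\mathcal{F}(\rho)$ be the quantum Fisher information for the phase shift generated by the particle number $N_R$ of the modes $R$. In this normalization the shot-noise value is $N$. For $M\geq N$, condition~\eqref{useful} says that $\mathcal{F}(\rho)>0$, which already links the two protocols of~\cite{BFM}. The link is in fact quantitative: {\it for every resource, pure or mixed, and any number of modes,}
\begin{equation}
\label{CR}
1-F^*(\rho)\geq\frac{\sigma^2}{\mathcal{F}(\rho)+\kappa^2}\ .
\end{equation}
Bounds of a similar form are known for unitary gates under a conservation law, where the optimal profiles of the auxiliary system have also been studied~\cite{Tajima,Castellano}.

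To prove~\eqref{CR}, take first a pure state, and let $V$ be the variance of $N_R$. We use the number--phase uncertainty relation~\cite{CN}. The self-adjoint operators $U_+=(S^u+S^{-u})/2$ and $U_-=(S^u-S^{-u})/2i$ satisfy $U_+^2+U_-^2=\mathbbm{1}$ and $[\hat n,U_-]=iuU_+$, where $(\hat nx)_n=nx_n$. With $z_u=\langle x,S^ux\rangle=\langle U_+\rangle$, Robertson's inequality gives
\begin{equation}
u^2z_u^2\leq4V\langle U_-^2\rangle\leq4V(1-z_u^2)\ .
\end{equation}
For $u\neq0$ it follows that $1-z_u\geq(1-z_u^2)/2\geq u^2/[2(4V+u^2)]$. By the Cauchy--Schwarz inequality,
\begin{equation}
\mathcal{E}(x)=\av\,(1-z_u)\geq\frac{(\av\,u^2)^2}{2\,\av\,[u^2(4V+u^2)]}=\frac{\sigma^2}{4V+\kappa^2}\ .
\end{equation}
For a mixed state, $\mathcal{F}$ is the minimum of the average of $4V$ over all pure state decompositions~\cite{Yu,Marvian}. We take a minimizing decomposition in each block of fixed $N$, noting that $\mathcal{F}(\rho)$ is the average over these blocks. Then~\eqref{CR} follows from~\eqref{kinetic}, the convexity of $F^*$ and Jensen's inequality.

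Particle-separable states of $N$ Bosons are the mixtures of vectors in which all particles occupy the same single-particle state~\cite{Morris}. In each such vector $N_R$ is binomially distributed, so that $\mathcal{F}\leq N$. For one input mode, the best fidelity $F^{\rm sep}_N$ among these resources therefore obeys
\begin{equation}
\label{shot}
\frac{\sigma^2}{N+M^2}\leq1-F^{\rm sep}_N\leq\sigma^2\,\frac{N+4}{(N+1)^2}\ .
\end{equation}
The upper bound comes from the balanced coherent state (Appendix~\ref{app-form}), and shows that~\eqref{CR} is asymptotically tight. At fixed $M$, the least average error is asymptotic to $M(M+1)/12N$.

Teleportation is thus possible without particle-entanglement, as argued in~\cite{BFM}, but only down to a shot-noise limit. The optimum~\eqref{fopt} requires particle-entanglement in the shared state, even though arbitrary number conserving local operations are allowed.

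For many Fermionic modes the gap is wider. In a Slater determinant, $V=\Tr\,[D(\mathbbm{1}-D)]\leq m/4$, where $D$ is the one-body density matrix restricted to $R$. In the setting of Section~\ref{many}, any mixture of Slater determinants has, by~\eqref{CR} and $\kappa^2\leq6\sigma^2$,
\begin{equation}
1-F\geq\frac{K}{4m+6K}\ .
\end{equation}
This covers $m$ independent particles, each delocalized between the two parties. An error $\varepsilon$ then requires $m\geq K(1/\varepsilon-6)/4$, a multiplicative overhead in place of the additive one in~\eqref{overhead}. In the example of Remark~\ref{numbers}, this means at least $23500$ modes instead of $1160$.

\section{Conclusions}
\label{conclusions}

We have found the optimal teleportation protocol under particle number conservation for every pure resource, and with it the optimal resource. For Bosons and a fixed input, the least error is asymptotically $\pi^2\sigma^2/N^2$. For many Fermionic modes, one resource mode per party suffices for each teleported mode, up to an additive term that depends on the error alone.

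The two notions of entanglement play different roles. For $N$ shared Bosons, mode-entanglement in the form of coherence between nearby local particle numbers decides whether a mode can be teleported better than classically. Particle-entanglement is needed to go beyond the shot-noise scaling.

Our protocols use general number conserving operations, and we have not addressed their implementation. For mixed resources on many modes we have obtained bounds and a usefulness criterion, but not the exact fidelity.

\appendix

\section{Teleportation within one sector}
\label{app-sector}

We prove~\eqref{G} for the families of operators used in the text. The target state is that of~\cite{VJN}, and the splitting used for the upper bound is that of~\cite{Regula}.

The integer $b$ exists because $b=d-1$ satisfies the defining inequality. Set $c=\sum_{i>b}p_i/(d-b)$. By the definition and the minimality of $b$, one has $p_i\leq c$ for $i>b$ and $p_i>c$ for $i\leq b$. The $d$-component probability vector $p'=(p_1,\dots,p_b,c,\dots,c)$ therefore majorizes $p$, and
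\begin{equation}
G_d(\psi)=\frac1d\Big(\sum_i\sqrt{p'_i}\Big)^2\ .
\end{equation}
As $p'$ has at most $\min\{d,r\}$ non-zero entries, $G_d\leq\min\{1,r/d\}$. Equality holds for flat $p$, since $p'$ is then flat with exactly that many entries.

Let the input have dimension $d$, and let $A_\mu,B_\mu$ satisfy~\eqref{sub}. For an arbitrary vector $v$ in place of $\Psi$ in~\eqref{kraus}, define the seminorm
\begin{equation}
\mathcal{N}(v)=\frac1d\Big(\sum_\mu|\Tr\Gamma_\mu|^2\Big)^{1/2}\ .
\end{equation}
From~\eqref{sub} one has $\sum_\mu\Tr\Gamma_\mu^\dag\Gamma_\mu\leq d\,\|v\|^2$. Also $|\Tr\Gamma|^2\leq{\rm rank}(\Gamma)\Tr\Gamma^\dag\Gamma$. Hence $\mathcal{N}(v)\leq\|v\|$ in general. For product vectors each $\Gamma_\mu$ has rank at most one, and $\mathcal{N}(v)\leq\|v\|/\sqrt d$.

In the Schmidt basis, write $|\psi\rangle=\sum_{i\leq b}(\sqrt{p_i}-\sqrt c)\,|i\rangle|i\rangle+|v\rangle$, so that $\|v\|^2=dc$. The triangle inequality gives
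\begin{equation}
\mathcal{N}(\psi)\leq\frac1{\sqrt d}\sum_{i\leq b}(\sqrt{p_i}-\sqrt c)+\sqrt{dc}=\sqrt{G_d(\psi)}\ .
\end{equation}

For the converse we use Nielsen's theorem~\cite{Nielsen}. Since $p'$ majorizes $p$, a finite measurement by the sender, followed by a unitary of the receiver, turns $|\psi\rangle$ with certainty into a vector with squared Schmidt coefficients $p'$. The parties embed its supports in $\mathbb{C}^d$ and run the standard protocol~\cite{Bennett}. Its $d^2$ Kraus operators are unitarily conjugate to ${\rm diag}(\sqrt{p'_i/d})$, so the fidelity is $G_d(\psi)$. In the composite protocol the sender's functionals obey $\sum_\nu A_\nu^\dag A_\nu\leq\mathbbm{1}$, the receiver's operators are contractions, and all traces are non-negative, as required in Section~\ref{general}.

\section{Bounds on the quadratic form}
\label{app-form}

On sequences supported on $J$ consecutive integers, $\|y-Sy\|^2$ is the quadratic form of the discrete Dirichlet Laplacian. Its lowest eigenvalue is $4\sin^2[\pi/(2J+2)]$, with eigenvector $y^J$. If $y$ is supported on $\Lambda$ consecutive integers and $u\neq0$, each residue class modulo $|u|$ contains at most $\lceil\Lambda/|u|\rceil$ of them. Therefore
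\begin{equation}
\label{chain}
\|y-S^uy\|^2\geq4\sin^2\left(\frac{\pi}{2\lceil\Lambda/|u|\rceil+2}\right)\|y\|^2\ .
\end{equation}
With $\eta=|u|/\Lambda$, the argument of the sine is at least $\alpha=\pi\eta/(2+4\eta)$. Since $\alpha\leq\pi/4$ and $\alpha\leq\pi\eta/2$, one has $\alpha^2/3\leq\eta$. From $\sin^2\alpha\geq\alpha^2(1-\alpha^2/3)$ and $(1+2\eta)^{-2}\geq1-4\eta$ we get
\begin{equation}
4\sin^2\alpha\geq\pi^2\eta^2(1-5\eta)
\end{equation}
for $\eta\leq1/5$, and the inequality is trivial otherwise. Averaging over $u$, with $\av|u|^3\leq(\av\,u^2\;\av\,u^4)^{1/2}=2\kappa\sigma^2$, proves~\eqref{lower}.

In the other direction, $\|y-S^uy\|\leq|u|\,\|y-Sy\|$ gives
\begin{equation}
\label{upper}
\mathcal{E}(y)\leq\sigma^2\,\|y-Sy\|^2\ ,
\end{equation}
which implies the bound in~\eqref{sine}.

For the balanced coherent state, $x_n^2=2^{-N}\binom Nn$ and
\begin{equation}
x_nx_{n+1}=2^{-N-1}\binom{N+1}{n+1}\,\frac{2\sqrt{(n+1)(N-n)}}{N+1}\ .
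\end{equation}
Thus $\langle x,Sx\rangle$ is the expectation of $\sqrt{1-Z^2}$, where $Z$ is the mean of $N+1$ independent fair signs. Now $\sqrt{1-Z^2}\geq1-Z^2/2-Z^4/2$. The second moment of $Z$ is $1/(N+1)$ and the fourth is at most $3/(N+1)^2$. Hence $\|x-Sx\|^2\leq(N+4)/(N+1)^2$, and~\eqref{upper} yields the upper bound in~\eqref{shot}.

\section{The many-mode limit}
\label{app-many}

We prove~\eqref{law}, writing $\varepsilon=\varepsilon(K,m)$. Fix $0<\delta<1$. Below, ``$s$ large'' means larger than a constant that depends on $\delta$ only. Since $g(w)\leq w^2$, one has $W^2\geq ms$, whence
\begin{equation}
\label{small}
W\geq s\ ,\qquad\frac{\sigma^2}{W^2}\leq\frac1{4s}\ .
\end{equation}

Set $\Delta_n=m\,g(|2n-m|/m)$. For $0\leq n\leq m$,
\begin{equation}
\label{binom}
\frac{2^{m-\Delta_n}}{\sqrt{2m}}\leq\binom mn\leq2^{m-\Delta_n}\sqrt{\frac{1+6\Delta_n}{m}}\ .
\end{equation}
Indeed, for $0<n<m$ the ratio $\binom mn/2^{m-\Delta_n}$ lies between $[8n(1-n/m)]^{-1/2}$ and $[2\pi n(1-n/m)]^{-1/2}$~\cite[Ch.~10, Lemma~7]{MS}. This gives the left inequality, which is obvious for $n=0,m$, and the right one for $|2n-m|\leq m/2$. For the other $n$, the ratio is at most one, while $6\Delta_n\geq6m\,g(1/2)>m$.

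\medskip
\noindent{\it Upper bound.} Take $N=m$, so that $r_n=\binom mn$. If $|2n-m|\leq(1-\delta)W$, the convexity of $g$ gives $\Delta_n\leq(1-\delta)s$. Using $m\leq K(1+s)$, for $s$ large,
\begin{equation}
r_n\geq\frac{2^{K+\delta s}}{\sqrt{2K(1+s)}}\geq\frac{2^K}{\sqrt K}\geq\max_kd_k\ .
\end{equation}
There are at least $(1-\delta)W-1$ such $n$. On them we place a sine profile, with maximally entangled $|\psi_n\rangle$. Then~\eqref{kinetic} is an equality, and~\eqref{sine} gives
\begin{equation}
\label{ach}
\varepsilon\leq\frac{\pi^2\sigma^2}{(1-\delta)^2W^2}\ .
\end{equation}
By~\eqref{small}, it follows in particular that $\varepsilon\to0$ uniformly in $K$.

\medskip
\noindent{\it Lower bound.} Take an optimal pure resource, with any $N$. Let $I$ be the set of integers with $|2n-m|\leq(1+\delta)W$, and put $\beta^2=\sum_{n\notin I}x_n^2$. We first show that $\beta$ is small.

For $n\notin I$ with $0\leq n\leq m$, convexity gives $\Delta_n\geq(1+\delta)s$. For $s$ large, the Schmidt rank of $|\psi_n\rangle$ is then at most
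\begin{equation}
\binom mn\leq\frac{2^K}{\sqrt K}\;2^{-\frac{\delta}{1+\delta}\Delta_n}\sqrt{1+6\Delta_n}\leq\frac{2^K}{12\sqrt K}\ .
\end{equation}
At most $3\sqrt K$ integers satisfy $|k-K/2|\leq\sqrt K$. By Chebyshev's inequality, the others have total weight at most $1/4$. Therefore
\begin{equation}
\sum_kq_k\,G_{d_k}(\psi_n)\leq\sum_k\min\Big\{q_k,\frac1{12\sqrt K}\Big\}\leq\frac12\ ,\qquad n\notin I\ .
\end{equation}
Jensen's inequality applied to each square in~\eqref{main} now gives
\begin{equation}
1-\varepsilon\leq\sum_nx_n^2\sum_kq_k\,G_{d_k}(\psi_n)\leq1-\frac{\beta^2}2\ ,
\end{equation}
that is $\beta^2\leq2\varepsilon$.

Next we remove the tails of $x$. Let $y_n=\chi_nx_n$, with $\chi_n=\max\{0,1-{\rm dist}(n,I)/(\delta W)\}$. Then $\|y\|^2\geq1-2\varepsilon$, and $y$ is supported on $\Lambda=\lfloor(1+3\delta)W\rfloor+1$ consecutive integers. For two integers $n,n'$ at distance $|u|$, ordered so that $\chi_n\geq\chi_{n'}$,
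\begin{equation}
|y_n-y_{n'}|\leq|x_n-x_{n'}|+(\chi_n-\chi_{n'})\,x_{n'}\ .
\end{equation}
The last term vanishes for $n'\in I$, and is otherwise at most $|u|\,x_{n'}/(\delta W)$. Each $n'$ belongs to two such pairs, so that
\begin{equation}
\|y-S^uy\|\leq\|x-S^ux\|+\frac{\sqrt2\,|u|\,\beta}{\delta W}\ .
\end{equation}
By Minkowski's inequality in $u$, together with $\mathcal{E}(x)\leq\varepsilon$ and $\beta^2\leq2\varepsilon$, we get $\mathcal{E}(y)\leq\varepsilon\,[1+2\sigma/(\delta W)]^2$. Comparison with~\eqref{lower}, where $\kappa\leq\sqrt6\,\sigma$, gives for $s$ large
\begin{equation}
\label{conv}
\varepsilon\,\Big(1+\frac{2\sigma}{\delta W}\Big)^2\geq\frac{\pi^2\sigma^2}{\Lambda^2}\Big(1-\frac{5\sqrt6\,\sigma}{\Lambda}\Big)(1-2\varepsilon)\ .
\end{equation}
By~\eqref{small}, \eqref{ach} and~\eqref{conv}, the ratio $\varepsilon W^2/(\pi^2\sigma^2)$ lies between $(1+3\delta)^{-2}-o(1)$ and $(1-\delta)^{-2}$, uniformly in $K$. Since $\delta$ is arbitrary and $\sigma^2=K/4$, this proves~\eqref{law}.

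\medskip
Finally, let $w=W/m$. The series~\eqref{g} gives $w^2\leq2g(w)\ln2\leq w^2+(2\ln2-1)w^4$. As $s=m\,g(w)$ and $K=m\,(1-g(w))$,
\begin{equation}
\frac{2sK\ln2}{W^2}=\frac{2g(w)\ln2}{w^2}\,\big(1-g(w)\big)\leq\big(1+(2\ln2-1)w^2\big)\Big(1-\frac{w^2}{2\ln2}\Big)\leq1\ .
\end{equation}
The left-hand side tends to one as $w\to0$, that is as $s/K\to0$. These are the two facts used in~\eqref{overhead}.

\end{document}
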